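# Untruncated Wigner dynamics of lossy Bose gases with error bounds independent of system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated Wigner equations for a multi-component Bose gas with nonlinear losses discard terms of formal order $1/n^2$, where $n$ is the number of particles per grid cell. We restore all of these terms through small random kicks in a doubled phase space. The resulting trajectories have positive probabilities, no weights and bounded variance. We prove that at any fixed time they reproduce the quantum correlation functions with an error exponentially small in $n$, with constants independent of the number of cells. This holds for losses of any order and for every initial state of bounded density. For coherent initial states the time dependence of the bound is controlled by the linearized Gross–Pitaevskii equation. For a uniform repulsive condensate it reaches times growing as a power of $n$. We also prove that, under a growth condition on the losses, the truncated equations have error $O(1/n^2)$ uniformly in the volume, and that this order is sharp.

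## I. Introduction

The Wigner representation turns the master equation of a Bose gas into a differential equation in phase space. Once derivatives above second order are dropped, that equation can be sampled with stochastic classical fields [1–3]. Three-body recombination was treated in this way by Norrie et al. [4]. Opanchuk and Drummond [5] derived the truncated equations for general multi-component losses, including the quantum correction to the drift. Their truncation rests on a formal expansion in the inverse density and comes without an error bound.

Several methods go beyond truncation. Polkovnikov [6] computes corrections perturbatively, and exact Wigner dynamics can be written with signed weights [7]. The positive-P representation [8] avoids weights by doubling the phase space, but escaping trajectories can produce systematic errors [9]. Closest to our construction is the work of Plimak et al. [10], who represent third-order Wigner terms by stochastic difference equations in a doubled phase space, without a bound on such errors. Yoneya et al. [11] recently gave conditions under which higher-order terms vanish and an ordinary diffusion is exact.

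Rigorous results mostly concern systems of fixed size. They include the classical limit [12], estimates in terms of the linearized flow [13], exponentially accurate wave packets [14] and mean-field expansions to all orders [15]. Lindblad and Fokker–Planck evolutions have been compared over long times [16,17], under growth assumptions that exclude quartic interactions and nonlinear losses. In the thermodynamic limit, convergence to classical dynamics is known for large spins [18] and for dense Bose gases with bounded interactions [19]. Locality bounds are known for lattice bosons with multi-particle loss [20]. We know of no earlier volume-independent error bound for a stochastic Wigner method with these interactions and losses.

In this paper we obtain such bounds. Let $S$ be $1+T$ times the largest amplification of a linear perturbation of the classical field up to time $T$. For a coherent initial state, a correlation function of fixed order and $n\ge CS^6$, we prove

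$$
\text{untruncated error}\le C e^{-n/(CS^5)},\qquad \text{truncated error}\le CS^{13}/n^2 .
$$

These are Theorems 9 and 10. The constant $C$ is independent of the volume, so the results apply when the system is large enough that rare large fluctuations almost certainly occur somewhere. Theorem 11 extends the exponential bound at fixed time to general initial states.

Doubling the phase space and sampling a general state from its Husimi function come from Refs. [8,10]. Complex random steps that act as higher derivatives on analytic functions appear in Ref. [21]. Comparing moment hierarchies is a standard tool of mean-field theory [22]. Our contribution is a clipped process that contains every Wigner term, together with the local estimates that control it.

## II. Quantum model

### A. Hamiltonian and master equation

We consider finitely many cells $x$, each containing $m$ bosonic modes $i\in x$. Fix $n\ge1$, and put

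$$
\varepsilon=1/n,\qquad \hat b_i=\sqrt\varepsilon\,\hat a_i,\qquad \hat n_x=\sum_{i\in x}\hat a_i^\dagger\hat a_i .
$$

The master equation is

$$
\frac{d\hat\rho}{dt}=-\mathrm i n\Big[\sum_{ij}K_{ij}\hat b_i^\dagger\hat b_j+\sum_x\hat h_x,\hat\rho\Big]
+n\sum_{x,l}\Big(2\hat O_{xl}\hat\rho\hat O_{xl}^\dagger-\{\hat O_{xl}^\dagger\hat O_{xl},\hat\rho\}\Big). \tag{1}
$$

We make the following assumptions.

- $K(t)$ is Hermitian and piecewise continuous, with $\sum_{j\ne i}|K_{ij}|\le J$. Its diagonal, which contains the trap, is unrestricted.
- $\hat h_x$ is a normally ordered Hermitian polynomial of degree at most $2d$ in the $\hat b_i,\hat b_i^\dagger$ of cell $x$. It commutes with $\hat n_x$.
- $\hat O_{xl}$, for $1\le l\le L$, is a homogeneous polynomial of degree $q_l\in[1,d]$ in the $\hat b_i$ of cell $x$. It may be zero.
- The coefficients of these polynomials have modulus at most $J$.

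Initial states are assumed to have finite moments of the total particle number. The evolution is then well defined (see the Appendix).

### B. Relation to the field theory

Place the gas of Ref. [5] on a grid with cell volume $\Delta v$. Write $\hat\Psi=\sqrt{\varrho_0}\,\hat b$, where $\varrho_0=n/\Delta v$ is a reference density. This gives Eq. (1), with $m$ the number of components. The interaction constants are $U_{jk}\varrho_0/\hbar$ and the $q$-body loss rates are $\kappa\varrho_0^{q-1}$. The parameter $\varepsilon$ is the ratio of mode density to particle density used for the truncation there. At fixed grid spacing, finite-difference and periodic spectral Laplacians both satisfy our condition on $K$, uniformly in the volume.

A field projected onto any finite set of bounded mode functions is also covered, by treating all modes as one cell. The spatial integral of each loss term is a positive sesquilinear form in finitely many monomials, and diagonalizing it leaves finitely many channels. In this case the constants depend on the chosen modes.

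### C. Classical dynamics

Let $h_x$ and $O_{xl}$ be the polynomials obtained by replacing operators with complex numbers. The dissipative Gross–Pitaevskii equation is

$$
\dot\varphi_i=-\mathrm i(K\varphi)_i+f_i,\qquad
f_i=-\mathrm i\,\partial_i^*h_x-\sum_l(\partial_iO_{xl})^*O_{xl},\qquad i\in x, \tag{2}
$$

where $\partial_i,\partial_i^*$ are Wirtinger derivatives. Phase invariance of $h_x$ and Euler's identity for $O_{xl}$ give

$$
\frac{d}{dt}|\varphi_x|^2\le2mJ\max_y|\varphi_y|^2-2\sum_l|O_{xl}|^2 . \tag{3}
$$

Thus $\max_x|\varphi_x|$ grows at most by the factor $e^{mJt}$. We fix a time $T$, a solution $\varphi$, and $B\ge1$ with $|\varphi_i(t)|\le B$ on $[0,T]$.

From now on, positive constants $C,c$ depend only on $m,d,L,J,B$, unless a subscript such as $k$ or $T$ indicates a further dependence.

The doubled phase space has independent complex coordinates $z_i,z_i^+$, denoted collectively by $z_a$. A physical field is identified with the point $(\varphi,\varphi^*)$. Replacing $\varphi^*$ by $z^+$ in Eq. (2) and its conjugate defines a polynomial vector field on this space. Let $U(t',t)$ be the propagator of its linearization along $\varphi$, and define

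$$
G=\sup_{0\le t\le t'\le T}\max_a\sum_b|U_{ab}(t',t)|,\qquad \tau=1+T,\qquad S=\tau G. \tag{4}
$$

The diagonal of $K$ only rotates phases, so $1\le G\le e^{CT}$.

## III. Phase-space equations

### A. Wigner and Husimi generators

For a polynomial $F(z)$, let $\langle F\rangle_W$ be the quantum expectation of the corresponding symmetrically ordered operator. We also use the Husimi function $Q$, which is a probability density on the physical subspace $z^+=z^*$. Below, $\beta$ is a multi-index for the $2m$ variables $z_x$ of a cell.

**Lemma 1.** *For polynomials $F$ we have $d\langle F\rangle_W/dt=\langle\mathcal LF\rangle_W$, where*

$$
\mathcal L=\mathcal L_K+\sum_x\sum_{1\le|\beta|\le2d}\varepsilon^{|\beta|-1}g_{x\beta}(z_x;\varepsilon)\frac{\partial_x^\beta}{\beta!}. \tag{5}
$$

*Here $\mathcal L_K$ is the linear vector field generated by $K$. Each $g_{x\beta}$ is a polynomial in $z_x$ and $\varepsilon$, of degree at most $2d$ in $z_x$, with coefficients bounded by $C$. The first-order coefficients, written $g_a$, equal $f_a$ at $\varepsilon=0$.*

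*Husimi averages obey an equation of the same form. It holds for all smooth $F$ whose derivatives are polynomially bounded.*

*Proof.* The standard correspondences [5,23] are

$$
\hat b\hat\rho\leftrightarrow z+\sigma\varepsilon\partial^+,\qquad
\hat b^\dagger\hat\rho\leftrightarrow z^+-(1-\sigma)\varepsilon\partial,
$$

together with their conjugates for multiplication on the right. Here $\sigma=1/2$ for the Wigner function and $\sigma=1$ for $Q$. Insert them in Eq. (1) and integrate by parts. Each derivative brings a factor $\varepsilon$. The second-order terms from $K$ cancel, and trace preservation excludes a term of order zero.

Taking $F=z_i$ identifies $g_i$ with the symbol of $-\mathrm i\,\partial\hat h_x/\partial\hat b_i^\dagger-\sum_l(\partial_i\hat O_{xl})^\dagger\hat O_{xl}$. At $\varepsilon=0$ this is $f_i$ in either ordering. ∎

The Wigner coefficients can be computed with the product

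$$
\star=\exp\Big[\frac\varepsilon2\sum_i\big(\overleftarrow{\partial_i}\overrightarrow{\partial_i^+}-\overleftarrow{\partial_i^+}\overrightarrow{\partial_i}\big)\Big].
$$

Write $\bar O(z^+)$ for the symbol of $\hat O^\dagger$, and put $h_W=\exp(-\frac\varepsilon2\sum_i\partial_i\partial_i^+)h_x$. The contribution of cell $x$ is

$$
\mathcal L_xF=\mathrm in[h_W,F]_\star+n\sum_l\big(\bar O_{xl}\star[F,O_{xl}]_\star+[\bar O_{xl},F]_\star\star O_{xl}\big), \tag{6}
$$

and $\varepsilon^{|\beta|-1}g_{x\beta}(y)=\mathcal L_x(z_x-y)^\beta|_{z_x=y}$.

### B. Truncated equations

Equation (6) gives $g_i=-\mathrm i\partial_i^+h_W-\sum_l(\partial_i^+\bar O_{xl})\star O_{xl}$. Its second-order part is

$$
\varepsilon\sum_{i,j,l}(\partial_i^+\bar O_{xl})(\partial_jO_{xl})\,\partial_i\partial_j^++O(\varepsilon^2).
$$

Keeping terms through order $\varepsilon$ gives the Itô equations of Ref. [5]:

$$
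\begin{aligned}
d\psi_i&=\big[-\mathrm i(K\psi)_i+f_i+\varepsilon f_i^{(1)}\big]dt+\sqrt\varepsilon\sum_l(\partial_iO_{xl})^*dZ_{xl},\\
f_i^{(1)}&=\frac{\mathrm i}2\sum_j\partial_i^*\partial_j\partial_j^*h_x+\frac12\sum_{j,l}(\partial_i\partial_jO_{xl})^*\partial_jO_{xl}.
\end{aligned} \tag{7}
$$

The $Z_{xl}$ are independent complex Wiener processes with $dZ\,dZ^*=dt$. If $\mathcal L_{\rm tr}$ is the generator of Eq. (7), each term of order $j$ in $\mathcal L-\mathcal L_{\rm tr}$ carries a factor $\varepsilon^{\max(2,j-1)}$.

Whenever we use Eq. (7), we assume the growth condition

$$
\sum_l|\nabla O_{xl}|^2\le J\Big(1+|\psi_x|^2+\sum_l|O_{xl}|^2\Big). \tag{8}
$$

After increasing $J$, this holds for any combination of one-body losses, two-body losses and pure powers $\psi_i^q$. It therefore covers both examples of Ref. [5] on a grid. The untruncated method does not require it.

### C. Untruncated equations

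We now represent all the higher derivatives in Eq. (5) by a single kind of jump. Let $\pi$ project each coordinate $z_a$ radially onto the disc of radius $B+1$. Choose a constant $\Gamma\ge1$ such that $\sum_{|\beta|\ge2}|g_{x\beta}(\pi z_x;\varepsilon)|\le\Gamma/2$ for all $x$, $z$ and $\varepsilon\le1$. For a kick rate $\nu\in[1,n]$, put

$$
n_*=\sqrt{n\nu},\qquad s=\sqrt\Gamma/n_*,\qquad\text{so that}\quad \nu s^2=\Gamma\varepsilon .
$$

**Definition 2.** In the *kicked process*, each cell has an independent Poisson clock of rate $\nu$. Between rings,

$$
\dot z_a=\mathcal L_Kz_a+g_a(\pi z_x;\varepsilon),\qquad a\in x. \tag{9}
$$

When the clock of $x$ rings, $z_a\to z_a+se^{\mathrm i\theta_a}$ for all $a\in x$. Relative to the uniform probability measure, the $2m$ phases have density

$$
1+2\,\mathrm{Re}\sum_{|\beta|\ge2}w_\beta e^{-\mathrm i\beta\cdot\theta},\qquad
w_\beta=\frac{\varepsilon^{|\beta|-1}}{\nu s^{|\beta|}}\,g_{x\beta}(\pi z_x;\varepsilon). \tag{10}
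$$

**Lemma 3.** *Equation (10) is a probability density bounded by 2, and the kicks have mean zero. The process exists for all times and preserves finiteness of moments. On polynomials in $z$, its generator is Eq. (5) with $g_{x\beta}(z_x)$ replaced by $g_{x\beta}(\pi z_x)$.*

*Proof.* We have $w_\beta=\Gamma^{-1}(\varepsilon/s)^{|\beta|-2}g_{x\beta}$ and $\varepsilon\le s$. Hence $\sum|w_\beta|\le1/2$, which proves the first claim.

For every nonzero multi-index $\beta\ge0$, orthogonality gives $\mathbb Ee^{\mathrm i\beta\cdot\theta}=w_\beta$, where $w_\beta=0$ for $|\beta|=1$ or $|\beta|>2d$. Taylor's formula for a polynomial now gives

$$
\nu\,\mathbb E\big[F(z+se^{\mathrm i\theta})-F(z)\big]=\sum_{|\beta|\ge2}\varepsilon^{|\beta|-1}g_{x\beta}(\pi z_x)\frac{\partial_x^\beta F}{\beta!}.
$$

Finally, the drift is globally Lipschitz, and the kicks have bounded size and rate. ∎

The phases can be drawn by rejection sampling, with two trials on average. Clipping is the only difference between this generator and the exact one.

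## IV. Fluctuation bounds

The results of this section apply to three ensembles: the Husimi distribution of the exact state, the solution of Eq. (7), and the kicked process. We write $\mathbb E$, $\mathbb P$ and $\|\cdot\|_p$ for expectation, probability and the $L^p$ norm in any of them. Initial distributions have finite moments of all orders.

### A. Large densities

Let $\mathbf 1_x$ be the indicator of the event $\pi z_x\ne z_x$, and define

$$
I_x=\frac12\sum_{a\in x}|z_a|^2,\qquad I_0=m(B+2)^2,\qquad \zeta_x=(I_x-I_0)_+^p .
$$

**Lemma 4.** *For $3\le p\le cn_*$, each ensemble satisfies*

$$
\frac d{dt}\mathbb E\zeta_x\le Cp\Big(\max_y\mathbb E\zeta_y+\mathbb E\mathbf 1_x\Big). \tag{11}
$$

*In particular, solutions of Eq. (7) do not explode when $n\ge C$.*

*Proof.* Consider a contribution to $\dot I_x$ that is at most $C(1+I_x+\sum_yJ_{xy}I_y)$, with $J_{xy}\ge0$ and $\sum_yJ_{xy}\le1$. Its contribution to $\dot\zeta_x$ is at most

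$$
Cp(I_x-I_0)_+^{p-1}\Big[1+(I_x-I_0)_++\sum_yJ_{xy}(I_y-I_0)_+\Big].
$$

By Young's inequality, its mean has the bound in Eq. (11). This covers $\mathcal L_K$, whose diagonal does not change $I_x$, and the bounded drift in Eq. (9). We treat the remaining terms separately for each ensemble.

*Husimi distribution.* By Lemma A.1, $\mathbb E\zeta_x=\mathrm{Tr}\,\hat\rho\,\phi(\hat n_x)$ with $\phi$ nondecreasing. The interactions and the losses in other cells leave this observable unchanged. A loss in cell $x$ contributes the expectation of

$$
2n\,\hat O_{xl}^\dagger\hat O_{xl}\big[\phi(\hat n_x-q_l)-\phi(\hat n_x)\big]\le0 .
$$

*Truncated equation.* The interaction drift conserves $I_x$. By Euler's identity and Itô's formula, the losses contribute

$$
\zeta_x'\sum_lq_l\big(\varepsilon|\nabla O_{xl}|^2-2|O_{xl}|^2\big)+\varepsilon\zeta_x''\sum_lq_l^2|O_{xl}|^2,
$$

where primes denote derivatives in $I_x$. If $\varepsilon dJ\le1$, Eq. (8) bounds this by

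$$
\zeta_x'(1+I_x)+(\varepsilon d^2\zeta_x''-\zeta_x')\sum_l|O_{xl}|^2 .
$$

The first term has been covered. The second is nonpositive for $I_x\ge I_0+1$, provided $\varepsilon d^2p\le1$. Elsewhere it is at most $Cp\mathbf 1_x$.

Stopping at large radii and using $1+\sum_x\zeta_x$ as a Lyapunov function proves non-explosion and finiteness of these moments. After decreasing $c$, the stochastic integrals involved are martingales.

*Kicks.* For small $c$ we have $s\le1$ and $sp\le1$. A kick therefore leaves $\zeta_x$ equal to zero unless $\mathbf 1_x=1$. Put $w=\max(1,I_x-I_0)$. Along a kick, $I_x$ changes by at most $Csw$, so the Hessian of $\zeta_x$ is bounded by $Cp^2w^p(1+Cs)^p\le Cp^2w^p$. Since the kicks have mean zero, they contribute at most

$$
C\nu s^2p^2w^p\mathbf 1_x\le Cp(\zeta_x+\mathbf 1_x).\qquad∎
$$

### B. Distance from the classical field

Put $u=z-\varphi(t)$. To retain the information in $G$, we propagate each fluctuation forward with the linearized flow before measuring it.

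**Definition 5.** A *form* is a function

$$
v(t)=\sum_bU_{ab}(t',t)\,u_b,\qquad 0\le t\le t',
$$

with fixed $a$ and $t'\le T$. Taking $t'=t$ shows that every $u_a$ is the value of a form at time $t$.

The time derivative of $U$ cancels the linearized drift, so that

$$
(\partial_t+\mathcal L)v=\sum_bU_{ab}(t',t)P_b,\qquad
P_b=g_b(z;\varepsilon)-f_b(\varphi)-\nabla f_b(\varphi)\cdot u. \tag{12}
$$

Each $P_b$ is a polynomial in the fluctuations of one cell. Its coefficients are bounded by $C$, and those of degree zero and one are bounded by $C\varepsilon$.

By *coherent initial data* we mean that $\hat\rho(0)$ is the coherent state with $\langle\hat b_i\rangle=\varphi_i(0)$, and that both stochastic processes start from its Wigner function. In all three ensembles, $u_a(0)$ is then a centred complex Gaussian of variance at most $\varepsilon$.

**Lemma 6.** *There are constants $C_0\ge21$ and $c_0\in(0,1)$ with the following property. Suppose the initial data are coherent, $r\le1/(C_0S)$ and $n_*r^6\ge C_0$. Then in each ensemble, for all forms, all cells and all $t\le T$,*

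$$
\mathbb P(|v|>2r)+\mathbb E\big[(1+I_x^{2d})\mathbf 1_x\big]\le e^{-c_0n_*r^4}, \tag{13}
$$

$$
\|v\|_p\le3r\qquad\text{for }1\le p\le c_0n_*r^5. \tag{14}
$$

*Proof.* Put $\lambda=n_*r^4\ge C_0/r^2$. The hypotheses imply

$$
\varepsilon\le r^2,\qquad \varepsilon\lambda G/r\le r^2,\qquad \lambda sG/r\le C. \tag{15}
$$

The constants $C,c$ in this proof do not depend on $C_0$.

*Test function.* Fix a smooth $\eta:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. Define

$$
\Theta(y)=\int_{-\infty}^y\frac{\eta(w)\,dw}{1+e^{-\lambda w}},\qquad H=\Theta+\Theta'.
$$

Then $H\le4$, $\Theta(y)\le e^{\lambda y}$ for $y\le0$, and $\Theta\ge1/2$ on $[1,\infty)$. Moreover,

$$
|\Theta^{(j)}|\le C\lambda^{j-1}H\quad(1\le j\le2d),\qquad |H'|\le C\lambda H. \tag{16}
$$

For $y\le1$ this holds because each derivative of the logistic function is bounded by a multiple of that function. For $y\ge1$ the derivatives of $\Theta$ are bounded uniformly in $\lambda$, and $H\ge1/2$.

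Let $\Phi_t(v)=\Theta(y)$ with $y=|v|^2/r^2-1-t/\tau$. For $|v|\ge2r$, this function is constant and at least $1/2$. Its real derivatives in $v$ therefore satisfy $|\nabla^j\Phi_t|\le C\lambda^{j-1}r^{-j}H(y)$.

Define

$$
X(t)=\sup_v\mathbb E\Phi_t(v(t)),\qquad Y(t)=\max_x\mathbb E\zeta_x\quad\text{with }p=2d+1 .
$$

Call a cell *bad* if $|u_a|>2r$ for some $a$ in it. This has probability at most $4mX$, and $\mathbf 1_x=1$ implies that $x$ is bad. Let $\Xi_x$ equal $1+I_x^{2d}$ when $x$ is bad and zero otherwise. Then $\mathbb E\Xi_x\le C(X+Y)$, and each polynomial coefficient $g_{x\beta}$ of the generator is bounded by $C(1+\Xi_x)$.

*Evolution.* For a fixed form, put $\ell_x=\sum_{b\in x}|U_{ab}(t',t)|$, so that $\sum_x\ell_x\le G$. The cancellation in Eq. (12) occurs in all three ensembles, because clipping affects only bad cells. Hence the drift of $v$ is bounded by $C\sum_x\ell_x(r^2+\varepsilon+\Xi_x)$. Its contribution to $d\Phi_t/dt$ is at most

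$$
\frac Cr\,H\sum_x\ell_x(r^2+\Xi_x). \tag{17}
$$

In the Husimi and truncated equations, terms of order $j\ge2$ contribute at most

$$
C(\varepsilon\lambda)^{j-1}r^{-j}H\sum_x\ell_x^j(1+\Xi_x).
$$

By Eq. (15), this also has the bound (17).

A kick in cell $x$ changes $v$ by a mean-zero amount of modulus at most $s\ell_x$. Consider a point along the kick where $\nabla^2\Phi_t\ne0$, so that $|v|\le2r$ there. At this point $y$ differs from its value before the kick by at most $CsG/r\le C/\lambda$. By Eq. (16), $H$ has changed by at most a constant factor. Taylor's formula and $\nu s^2=\Gamma\varepsilon$ thus give the same bound as for $j=2$.

Adding the explicit time derivative, we obtain

$$
\frac d{dt}\mathbb E\Phi_t(v)\le\mathbb E\Big[-\frac{\Theta'}\tau+CGr(\Theta+\Theta')\Big]+\frac{CG}r(X+Y).
$$

For large $C_0$ we have $CGr\le1/\tau$, so the first expectation is at most $X/\tau$. Integrate in time, take the supremum over forms, and add the integrated form of Eq. (11). Gronwall's inequality gives

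$$
(X+Y)(t)\le e^{CS/r}(X+Y)(0)\le e^{C/r^2}(X+Y)(0).
$$

Initially $v$ is Gaussian with variance at most $\varepsilon G^2$. Hence

$$
X(0)\le e^{-\lambda/2}+Ce^{-cnr^2/G^2}\le Ce^{-c\lambda},\qquad Y(0)\le Ce^{-cn}.
$$

Since $\lambda\ge C_0/r^2$, Eq. (13) follows for large $C_0$.

*Moments.* Apply Eq. (11) with exponent $\max(3,p)$, using $\mathbf 1_x\le1$. This gives $\|z_a\|_{2p}\le Ce^{CT}$. By the Cauchy–Schwarz inequality,

$$
\|v\|_p\le2r+\|v\|_{2p}\,\mathbb P(|v|>2r)^{1/(2p)}\le2r+CGe^{CT}e^{-c\lambda/p}.
$$

Both $G$ and $T$ are at most $1/r$, so $CGe^{CT}/r\le e^{C/r}$. The last term is therefore at most $r$ when $p\le c_0\lambda r$ and $c_0$ is small. ∎

No sum of probabilities over the whole system appears in this proof. A bad cell enters only through its weight $\ell_x$.

## V. Error bounds

### A. Moment hierarchy

In this section $\mathbb E$ refers to one of the two stochastic processes, started with the same moments as the Wigner function. For $k\ge1$, let $V$ range over products of $k$ forms, and define

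$$
\delta_k(t)=\sup_V\big|\langle V\rangle_W-\mathbb EV\big|,\qquad
e_k(t)=\sup_V\Big|\frac d{dt}\mathbb EV-\mathbb E(\partial_t+\mathcal L)V\Big|.
$$

Set $\delta_k=0$ for $k\le0$. Each $\delta_k$ is continuous and vanishes at $t=0$.

**Lemma 7.** *Whenever the moments involved are finite,*

$$
\delta_k(t)\le\int_0^t\Big[CkG\max_{k<l\le k+2d}\delta_l
+C\sum_{j=1}^{2d}\varepsilon^{\max(1,j-1)}(kG)^j\max_{k-j\le l\le k+2d}\delta_l+e_k\Big]dt_1. \tag{18}
$$

*For the kicked process, if every form has $\|v\|_{2k}\le R$, then*

$$
e_k\le C\sum_{j=1}^{2d}\varepsilon^{j-1}(kG)^jR^{k-j}\max_x\big\|(1+I_x^d)\mathbf 1_x\big\|_2. \tag{19}
$$

*Proof.* A derivative of order $j$ removes $j$ factors from $V$, in at most $k^j$ ways. It replaces them by entries of $U$ belonging to one cell. The moduli of the products of these entries sum, over all cells, to at most $G^j$.

Expand the polynomial coefficient in $u$, whose components are themselves forms. For $j\ge2$ this produces products of between $k-j$ and $k+2d$ forms. For $j=1$ use Eq. (12): each term either raises the number of forms or carries a factor $\varepsilon$. Subtracting the two evolution equations and integrating proves Eq. (18).

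By Lemma 3, the kicked generator differs from $\mathcal L$ through the coefficients $g_{x\beta}(\pi z_x)-g_{x\beta}(z_x)$. These are bounded by $C(1+I_x^d)\mathbf 1_x$. The same counting and Hölder's inequality give Eq. (19). ∎

The hierarchy does not close. The next lemma shows that a rough bound at high order forces exponential accuracy at low order.

**Lemma 8.** *Let $R>0$ and $k_*\ge1$. Suppose that on $[0,T]$ we have $\delta_k\le R^k$ for $k\le k_*+2d$, and $e_k\le R^ke^{-k_*}/\tau$ for $k\le k_*$. Then*

$$
\delta_k(t)\le(3R)^k\exp(-k_*e^{-\gamma t}),\qquad k\le k_*, \tag{20}
$$

*where*

$$
\gamma=\frac1\tau+CG(R+R^{2d})+C\sum_{j=1}^{2d}\varepsilon^{\max(1,j-1)}k_*^{j-1}G^j(R^{-j}+R^{2d}).
$$

*Proof.* Put $\Lambda(t)=k_*e^{-\gamma t}$ and $A_k(t)=(3R)^ke^{-\Lambda(t)}$. Since $3>e$, the hypothesis gives $\delta_k<A_k$ whenever $\Lambda(t)\le k\le k_*+2d$.

Suppose there is a first time $t_*$ at which $\delta_k=A_k$ for some $1\le k\le k_*+2d$. Then $k<\Lambda(t_*)\le\Lambda(t)\le k_*$ for $t\le t_*$. Up to that time $\delta_l\le A_l$ for all $l\le k_*+2d$. The integrand in Eq. (18) is therefore at most

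$$
\gamma kA_k\le\gamma\Lambda A_k=\dot A_k .
$$

It follows that $\delta_k(t_*)\le A_k(t_*)-A_k(0)<A_k(t_*)$, a contradiction. ∎

### B. Accuracy of the untruncated equations

We can now prove the main result. The factors of the monomial $z^\alpha$ may belong to any cells.

**Theorem 9.** *Suppose the initial data are coherent and $n_*\ge CS^6$. For $t\le T$ and $k=|\alpha|\le n_*/(CS^5)$, the kicked process satisfies*

$$
\big|\langle z^\alpha\rangle_W-\mathbb Ez^\alpha\big|\le(B+1)^k\exp\Big(-\frac{n_*}{CS^5}\Big),\qquad
\mathbb E|z^\alpha|^2\le(B+1)^{2k}. \tag{21}
$$

*Proof.* Choose

$$
r=\frac1{C_0S},\qquad R=7r,\qquad \lambda=n_*r^4,\qquad k_*=\frac{c_0\lambda r}4 .
$$

If the constant in $n_*\ge CS^6$ is large, Lemma 6 applies and $2(k_*+2d)\le c_0\lambda r$.

For $k\le k_*+2d$, Eq. (14) and Hölder's inequality give $|\mathbb EV|\le(3r)^k$. Also $G\sqrt{\varepsilon k}\le Gr^2\le r$. Lemma A.1 and Eq. (14) for the Husimi distribution then give $|\langle V\rangle_W|\le(4r)^k$. Thus $\delta_k\le R^k$.

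For $k\le k_*$, Eqs. (13), (15) and (19) give

$$
\tau e_k\le C\,\frac{kS}{r}\,R^ke^{-c_0\lambda/2}\le C\lambda^2R^ke^{-c_0\lambda/2}\le R^ke^{-k_*},
$$

because $\lambda$ is large. So Lemma 8 applies. By Eq. (15), its rate satisfies $\gamma\le1/\tau+CGr\le C/\tau$. Since $3R\le1$, we obtain $\delta_k\le e^{-ck_*}$ on $[0,T]$.

Expanding $z^\alpha=(\varphi+u)^\alpha$ proves the first bound. The second follows from $\|z_a\|_{2k}\le B+3r$. ∎

With $\nu=n$ the error is exponentially small in $n$. With $\nu=1$ it is exponentially small in $\sqrt n$, although each cell receives only one kick per unit time on average. In either case the error remains small after multiplication by any fixed power of $n$. At fixed $T$, the method therefore also reproduces correlations of the unscaled operators $\hat a_i$ in any ordering.

### C. Accuracy of the truncated equations

The same estimates turn the formal truncation of Ref. [5] into a theorem.

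**Theorem 10.** *Assume Eq. (8) and coherent initial data. For each $k$ there is a constant $C_k$ such that, if $n\ge C_kS^6$, the solution $z=(\psi,\psi^*)$ of Eq. (7) satisfies*

$$
\big|\langle z^\alpha\rangle_W-\mathbb Ez^\alpha\big|\le C_k\frac{S^{13}}{n^2},\qquad|\alpha|\le k,\quad t\le T. \tag{22}
$$

*Proof.* Constants in this proof may depend on $k$. Put $k_1=\max(k,12)+2d$, and apply Lemma 6 with $n_*=n$ and $r=(C_0/n)^{1/6}$. As in the previous proof, $\delta_l\le(7r)^l$ for $l\le k_1$. Hence $\delta_l\le C\varepsilon^2$ for $12\le l\le k_1$.

For $l\le11$, apply the counting of Lemma 7 to $\mathcal L-\mathcal L_{\rm tr}$. Using Eq. (14) and $\varepsilon G\le1$, we find

$$
e_l\le C\sum_{j=1}^{2d}\varepsilon^{\max(2,j-1)}G^j\le C\varepsilon^2G^3 .
$$

Let $M=C'S$, with $C'$ a large constant, and define

$$
\Delta=\max_{1\le l\le k_1}M^{\min(l,12)}\sup_{t\le T}\delta_l(t).
$$

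For $l\le11$, Eq. (18) gives

$$
M^l\delta_l\le\frac{CS}M\Delta+C\sum_{j=1}^{2d}\varepsilon^{\max(1,j-1)}(SM)^j\Delta+CM^{11}S^3\varepsilon^2 .
$$

Choose $C'$ so that the first term is at most $\Delta/4$. The second is then at most $\Delta/4$ once $n\ge CS^4$. The indices $l\ge12$ contribute at most $CM^{12}\varepsilon^2$ to $\Delta$. Therefore $\Delta\le CS^{14}\varepsilon^2$, and $\delta_l\le\Delta/M\le CS^{13}\varepsilon^2$. Expanding $z^\alpha$ about $\varphi$ completes the proof. ∎

Section VI A shows that the power $n^{-2}$ cannot be improved.

### D. General initial states

At a fixed time, the kicked process needs neither coherence nor a positive Wigner function. Let $\mu$ be drawn from the initial Husimi distribution. We say that the state has *bounded density* if

$$
\max_i\|\mu_i\|_n\le B_0 . \tag{23}
$$

By Lemma A.1, this includes every state with at most $\varrho n$ particles in each mode, with $B_0^2=\varrho+2$. Number states and their entangled superpositions are examples.

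We start the process from

$$
z_i(0)=\mu_i+\xi_i,\qquad z_i^+(0)=\mu_i^*-\xi_i^*, \tag{24}
$$

where the $\xi_i$ are independent circular complex Gaussians of variance $\varepsilon/2$. By Lemma A.1, this reproduces all initial Wigner moments. In Definition 2 we take $B=1+\sqrt m\,B_0e^{mJT}$.

**Theorem 11.** *Under Eq. (23), there is a constant $C_T$, depending only on $m,d,L,J,B_0,T$, such that*

$$
\big|\langle z^\alpha\rangle_W-\mathbb Ez^\alpha\big|\le C_T^{\,k}e^{-n_*/C_T},\qquad\mathbb E|z^\alpha|^2\le(B+1)^{2k}
$$

*for $t\le T$ and $k=|\alpha|\le n_*/C_T$.*

*Proof.* We may assume that $n_*$ is large, since otherwise the statement concerns only $k=0$.

Let $\tilde\varphi$ solve Eq. (2), starting from $\mu$ with each coordinate clipped to radius $B_0$. By Eq. (3), $|\tilde\varphi_i(t)|\le B$. Put $\tilde u=z-\tilde\varphi$ and $y(t)=\max_a\|\tilde u_a\|_p$, where $2\le p\le n_*$.

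For $w\ge1$, Bernoulli's inequality gives $w-1\le(p/n)w^{n/p}$. Applied to $w=|\mu_i|/B_0$, it gives $\|(|\mu_i|-B_0)_+\|_p\le B_0p/n$. Hence $y(0)\le(B_0+1)\sqrt{\varepsilon p}$.

The clipped drift is Lipschitz, the diagonal of $K$ preserves $|\tilde u_a|$, and the kicks have mean zero. Therefore

$$
\frac d{dt}\mathbb E|\tilde u_a|^p\le Cp\,y^{p-1}(y+\varepsilon)+\Gamma\varepsilon p^2(y+s)^{p-2}.
$$

Compare $y$ with $\bar y(t)=[(B_0+2)\sqrt{\varepsilon p}+ps]\,e^{C't}$. As long as $y\le\bar y$, the right side is at most $(2C+e\Gamma)p\bar y^p$. Taking $C'=2C+e\Gamma$ shows that $y$ never reaches $\bar y$. Thus $y\le C_T\sqrt{p/n_*}$.

Choose $p=c_Tn_*$ so small that $y\le1/e$ and Lemma 4 applies. Then $\|z_a\|_p\le B+1$, and Markov's inequality gives $\mathbb E\mathbf 1_x\le2me^{-p}$. By Hölder's inequality, $\|(1+I_x^d)\mathbf 1_x\|_2\le Ce^{-p/4}$. For the exact state, Lemma 4 with exponent $p/2$ and Eq. (23) bound the Husimi norms $\|z_a\|_p$ by $C_T$.

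Now build the forms on the solution $\varphi\equiv0$, for which $G\le e^{CT}$, and take $k_*=p/8$. These norm bounds and Lemma A.1 give $\delta_k\le R^k$ for $k\le k_*+2d$, with $R=C_T$. For $k\le k_*$, Eq. (19) gives

$$
e_k\le C_TkR^ke^{-2k_*}\le R^ke^{-k_*}/\tau .
$$

Since $\varepsilon k_*\le1$, Lemma 8 applies with $\gamma\le C_T$. The monomial $z^\alpha$ is itself a product of $k$ forms, so the result follows. ∎

## VI. Examples

### A. Single-mode example

Take one mode with $\hat h=\frac12\hat b^{\dagger2}\hat b^2$, $K=0$ and no losses. Equation (6) gives the higher-order term $\frac{\mathrm i\varepsilon^2}4(z\,\partial^2\partial^+-z^+\partial\,\partial^{+2})$. The density of the kick phases is therefore

$$
1+\frac{\varepsilon^2}{\nu s^3}\,\mathrm{Re}\Big[\mathrm i(\pi z)e^{-\mathrm i(2\theta+\theta^+)}-\mathrm i(\pi z^+)e^{-\mathrm i(\theta+2\theta^+)}\Big].
$$

For the coherent state with $\varphi(0)=1$, the exact and truncated solutions are well known. They follow from $\hat b(t)=e^{-\mathrm i\varepsilon t\hat n}\hat b$ and $\psi(t)=\psi(0)e^{-\mathrm it(|\psi(0)|^2-\varepsilon)}$:

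$$
\langle\hat b\rangle=\exp\big[n(e^{-\mathrm i\varepsilon t}-1)\big],\qquad
\mathbb E\psi=\frac{e^{\mathrm i\varepsilon t}}{(1+\mathrm i\varepsilon t/2)^2}\exp\Big(\frac{-\mathrm it}{1+\mathrm i\varepsilon t/2}\Big).
$$

At fixed $t>0$, expansion in $\varepsilon$ gives

$$
\langle\hat b\rangle-\mathbb E\psi=\frac{e^{-\mathrm it}}{n^2}\Big(\frac{t^2}4-\frac{\mathrm it^3}{12}\Big)+O(n^{-3}).
$$

The order in Theorem 10 is thus attained.

### B. Uniform condensate

Take one component on a periodic $D$-dimensional grid of any size, with $K$ a negative multiple of the nearest-neighbour Laplacian. Let $\hat h_x=\frac\chi2\hat b_x^{\dagger2}\hat b_x^2$ with $\chi\ge0$, and $\hat O_{xq}=\sqrt{\kappa_q}\,\hat b_x^q$ with $\kappa_q\ge0$. For a spatially constant solution, $\varrho=|\varphi|^2$ is nonincreasing, so $B$ does not depend on $T$.

**Lemma 12.** *For a nonzero spatially constant solution, $G\le C_D\tau^{1+D/2}$.*

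*Proof.* Write a perturbation as $\varphi(y_1+\mathrm iy_2)$ with $y_1,y_2$ real. Along a real eigenvector of $K$ with eigenvalue $\omega\in[0,C]$, the linearized equations are

$$
\dot y_1=\omega y_2-\sum_q2q(q-1)\kappa_q\varrho^{q-1}y_1,\qquad \dot y_2=-(\omega+2\chi\varrho)y_1 .
$$

Let $E=(\omega+2\chi\varrho+\tau^{-2})y_1^2+(\omega+\tau^{-2})y_2^2$. Since $\dot\varrho\le0$,

$$
\dot E\le4\chi\varrho\,\tau^{-2}|y_1y_2|\le\sqrt{2\chi\varrho}\;E/\tau .
$$

Thus $E$ grows by at most a constant factor on $[0,T]$. Also $\tau^{-2}|y|^2\le E\le C|y|^2$, and $|\varphi|$ is nonincreasing. Hence the linearized propagator, and its complexification $U$, have $\ell^2$ norm at most $C\tau$.

In the Dyson series for $U$, an entry joining sites at distance $j$ first appears at order $j$. Entries beyond distance $C'\tau$ therefore contribute at most $\sum_{j>C'\tau}(C\tau)^j/j!\le1$ to a row sum, for large $C'$. There are at most $C_D\tau^D$ other entries in a row. The Cauchy–Schwarz inequality bounds their sum by $C_D\tau^{1+D/2}$. ∎

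It follows that $S\le C_D\tau^{2+D/2}$. With $\nu=n$, Theorem 9 gives an error at most

$$
(B+1)^k\exp(-c_Dn^{1/6})\qquad\text{for}\quad 1+t\le c_D\,n^{1/(12+3D)},\quad k\le c_Dn^{1/6},
$$

in every volume. This time range grows faster than the logarithmic Ehrenfest time.

### C. Two-component example

The two-component gas of Ref. [5] has loss channels proportional to $\psi_1^3$, $\psi_1\psi_2$ and $\psi_2^2$. For fixed positive rates, $\sum_l|O_{xl}|^2\ge c|\varphi_x|^4$ when $|\varphi_x|\ge1$, with $c$ depending on the rates. Equation (3) then bounds the classical field uniformly in time, for any bounded initial field, any trap and any bounded Rabi coupling.

Condition (8) holds, and $S\le e^{C\tau}$. For large $n$, Theorems 9 and 10 therefore apply up to $T=c\ln n$ without any assumption of stability.

## VII. Conclusion

We have replaced the Wigner truncation by an unweighted stochastic process whose systematic error is exponentially small in the occupation per cell, uniformly in the volume. The same estimates show that the truncated equations with nonlinear losses have a volume-independent error of order $n^{-2}$.

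The bounds concern exact ensemble averages. A simulation also has time-step errors and a sampling error, the latter controlled by the second bound in Eq. (21). We have not tested the method numerically or optimized the powers of $S$. Uniformity in the number of modes is proved for a growing grid of fixed spacing. We have not established it for a shrinking grid spacing or for a sharp projector onto a general basis.

## Appendix A: Quantum evolution and the Husimi function

Equation (1) does not increase the total particle number. States supported on a bounded total number therefore evolve by a finite-dimensional Lindblad equation. This evolution is a contraction in trace norm and extends by continuity to all states. Every moment of the total number is nonincreasing, so the moment equations pass to the limit for our initial states.

Each derivative of $Q$ is a sum of polynomials times Husimi symbols of operators $\hat b^\alpha\hat\rho\,\hat b^{\dagger\alpha'}$. By the Cauchy–Schwarz inequality, it has finite absolute moments of all orders. This justifies the integrations by parts in Lemma 1.

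**Lemma A.1.** *Let $\mu$ have the Husimi distribution of $\hat\rho$.*

*(a) The law of $|\mu_x|^2/\varepsilon$ is a mixture of gamma laws of shape $j+m$, with weights equal to the probabilities that $\hat n_x=j$. The same holds for a single mode, with $m=1$.*

*(b) With $\xi$ as in Eq. (24), every polynomial satisfies $\langle F\rangle_W=\mathbb EF(\mu+\xi,\mu^*-\xi^*)$.*

*(c) If every form has Husimi norm $\|v\|_k\le R$, then a product of $k$ forms satisfies $|\langle V\rangle_W|\le(R+G\sqrt{\varepsilon k})^k$.*

*Proof.* Integration over phases removes the off-diagonal elements in the number basis. For a number state, the $|\mu_i|^2/\varepsilon$ are independent gamma variables whose shapes are the occupations plus one. Summing them proves (a).

The Husimi function is the Wigner function convolved with a Gaussian of variance $\varepsilon/2$ [23]. On polynomials this convolution acts as $\exp(\frac\varepsilon2\sum_i\partial_i\partial_i^+)$. Averaging over the shift $(\xi,-\xi^*)$ acts as its inverse, which proves (b).

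Part (c) follows from (b), Hölder's inequality and $\|\xi_i\|_k\le\sqrt{\varepsilon k}$. ∎
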